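\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\cW{{\mathcal W}}
\def\cU{{\mathcal U}}
\def\R{{\mathbb R}}

\title{A short proof of the regularity of holonomies between centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Saghin: if a $C^{1+\theta}$ partially hyperbolic diffeomorphism is dynamically coherent and $\theta$-bunched, then its stable and unstable holonomies between center leaves are $C^1$, with derivatives that vary continuously with the points and the diffeomorphism. The proof rests on one inequality for the four corners of a rectangle with center and unstable sides. It uses no approximating foliations, no invariant section theorem, and no H\"older regularity of the invariant bundles. We also recover the invariant holonomies of the center derivative cocycle, without dynamical coherence.
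\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed Riemannian manifold and $\theta\in(0,1]$.

\begin{definition}
We call a diffeomorphism $f$ of $M$ \emph{partially hyperbolic} when $Df$ preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ and, for all $x\in M$ and all unit vectors $w^*\in E^*(x)$,
$$
\|Df(x)w^s\|\le\lambda_s(x),\qquad
\lambda_c^-(x)\le\|Df(x)w^c\|\le\lambda_c^+(x),\qquad
\lambda_u(x)\le\|Df(x)w^u\|.
$$
Here the rates are continuous functions with $0<\lambda_s<\lambda_c^-\le\lambda_c^+<\lambda_u$ and $\lambda_s<1<\lambda_u$.
\end{definition}

The strong bundles are tangent to invariant foliations $\cW^s$ and $\cW^u$. We write $d^u$ for the distance along $\cW^u$, which is infinite for points on different leaves. One says that $f$ is \emph{dynamically coherent} if $E^c\oplus E^s$ and $E^c\oplus E^u$ are also tangent to invariant foliations $\cW^{cs}$ and $\cW^{cu}$. These intersect in an invariant foliation $\cW^c$, whose leaves are $C^1$ and tangent to $E^c$.

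\begin{definition}
The map $f$ is \emph{$\theta$-unstable bunched} if $\lambda_c^+<\lambda_c^-\lambda_u^\theta$, and \emph{$\theta$-stable bunched} if $\lambda_c^+\lambda_s^\theta<\lambda_c^-$. It is \emph{$\theta$-bunched} if both inequalities hold.
\end{definition}

Let $f$ be dynamically coherent and let $q\in\cW^u(p)$. Sliding along unstable leaves inside $\cW^{cu}(p)$ defines the holonomy $h=h^u_{p,q,f}$, from a neighborhood of $p$ in $\cW^c(p)$ into $\cW^c(q)$, with $h(p)=q$. All we need to know about it is that
\begin{equation}\label{eq:hol}
\text{$h$ is continuous in the leaf topologies, and $x\mapsto d^u(x,h(x))$ is locally bounded.}
\end{equation}
Our purpose is to give a simple proof of the following result.

\begin{theorem}[Saghin \cite{Sa23}]\label{th:t1}
Let $f$ be a dynamically coherent, $\theta$-unstable bunched, partially hyperbolic diffeomorphism of class $C^{1+\theta}$. For all $p\in M$ and $q\in\cW^u(p)$ the map $h^u_{p,q,f}$ is $C^1$, and its derivative is a continuous function of $(p,q,f)$. The same is true of stable holonomies if $f$ is $\theta$-stable bunched instead.
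\end{theorem}

\begin{remark}\label{rk:cont}
Continuity is understood as follows. Suppose that the dynamically coherent maps $f_k$ have bounded $C^{1+\theta}$ norms and tend to $f$ in the $C^1$ topology, that $(p_k,q_k)\to(p,q)$, and that the distances $d^u_{f_k}(p_k,q_k)$ are bounded. Then $Dh^u_{p_k,q_k,f_k}(p_k)\to Dh^u_{p,q,f}(p)$. This covers the other points $x$ of the domain too, since $h=h^u_{p,q,f}$ agrees with $h^u_{x,h(x),f}$ near $x$.
\end{remark}

In the absence of coherence one works with the fake foliations of Burns and Wilkinson \cite{BW10}. The proof applies to them as well.

\begin{corollary}[\cite{Sa23}]\label{cor}
For a $\theta$-unstable bunched partially hyperbolic diffeomorphism of class $C^{1+\theta}$, the local fake unstable holonomies between fake center leaves are $C^1$, with uniformly bounded and equicontinuous derivatives. The stable analogue also holds.
\end{corollary}

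The derivative in Theorem \ref{th:t1} is given by a formula which makes sense whether or not center leaves exist.

\begin{definition}\label{def:inv}
Linear maps $H_{p,q}:E^c(p)\to E^c(q)$, defined for $q\in\cW^u(p)$, form an \emph{invariant unstable holonomy} for $Df|_{E^c}$ if
\begin{enumerate}
\item $H_{p,p}=Id$ and $H_{q,r}H_{p,q}=H_{p,r}$;
\item $Df(q)H_{p,q}=H_{f(p),f(q)}Df(p)$ on $E^c(p)$;
\item $(p,q)\mapsto H_{p,q}$ is continuous on $\{d^u(p,q)\le\rho\}$ for each $\rho>0$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{Sa23}]\label{th:t2}
Let $f$ be a $\theta$-unstable bunched partially hyperbolic diffeomorphism of class $C^{1+\theta}$. Then $Df|_{E^c}$, and hence its projectivization, has an invariant unstable holonomy $H$, which is continuous in $(p,q,f)$ in the sense of Remark \ref{rk:cont}. When $f$ is dynamically coherent, $H_{p,q}=Dh^u_{p,q,f}(p)$. The stable analogue also holds.
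\end{theorem}

We briefly recall the history. For $C^2$ center bunched maps, the differentiability of the holonomy is due to Pugh, Shub and Wilkinson \cite{PSW97}, and Obata \cite{Ob20} studied the continuity of the derivative under further hypotheses. The $C^{1+\theta}$ case was taken up by Burns and Wilkinson \cite{BW05} and by Brown \cite{Br22}. Brown shows that a sequence of approximate holonomies converges in $C^1$, under a stronger bunching condition which involves the H\"older exponent of the invariant bundles. More recently, Kalinin and Sadovskaya \cite[Lemma 4.3]{KS26} used non-stationary linearizations to obtain the regularity of stable holonomies between the leaves of an invariant foliation, assuming that it has $C^{1+\beta}$ leaves and a $\beta$-H\"older tangent bundle.

The closest work is Saghin's paper \cite{Sa23}, where the statements above were first proved with $\theta$-bunching alone. His argument builds uniformly smooth approximations of large pieces of center and center-unstable leaves, together with smooth subfoliations, and controls their holonomies under iteration. It then applies the invariant section theorem of \cite{HPS77} twice, to Lipschitz jets and to linear maps.

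What we contribute is the proof. Its new ingredient is Lemma \ref{le:rect}, which removes the need for all of these constructions. Two ideas come from \cite{Sa23}: comparing the holonomy with a projection onto the center bundle, and first proving an error bound of order $d^u(p,q)^\theta$ which the dynamics then improves. The telescoping series of Section \ref{ss:conv} is the usual way to construct holonomies for fiber bunched cocycles \cite{BGV03,ASV13,KS13}.

\subsection{Ideas of the proofs}

Place $M$ in a Euclidean space and consider four points $p$, $q$, $x$ and $y=h(x)$. They are the corners of a rectangle with unstable sides of length at most $u$ and center sides of length at most $v$. The vector $(y-q)-(x-p)$ measures how far it is from being a parallelogram. A $C^{1+\theta}$ map acts linearly on this vector up to an error $O(u^\theta v)$, whichever of $u$ and $v$ is larger. Bunching is exactly the condition which makes these errors summable in the center direction along the backward orbit. So the center component of $(y-q)-(x-p)$ is $O(u^\theta v)$.

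Applying this estimate at time $-n$ and pushing it forward, we find that $h$ agrees to first order with an explicit linear map $H^n_{p,q}$, up to an exponentially small relative error. The maps $H^n_{p,q}$ are continuous in all the data and converge uniformly, which gives the theorem. Center components are always taken along the orbit of the single corner $q$. This is why the modulus of continuity of $E^c$ plays no role.

\subsection{Organization of the paper}

Section \ref{s:prep} fixes the constants and proves the estimate for rectangles. Theorem \ref{th:t1} is proved in Sections \ref{ss:conv}--\ref{ss:cont}, and the other two statements in Sections \ref{ss:fake} and \ref{ss:t2}. We treat only the unstable statements; the stable ones follow by applying them to $f^{-1}$.

\section{Preparations}\label{s:prep}

\subsection{Notation and constants}\label{ss:const}

Embed $M$ smoothly in some $\R^N$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Riemannian norm; the two are comparable on $TM$. Let $\pi$ be a smooth retraction of a tubular neighborhood onto $M$, and let $\chi$ be a smooth function with compact support in that neighborhood, equal to $1$ near $M$. Then $F=\chi\cdot(f\circ\pi)$ extends $f$ to a map of $\R^N$ whose derivative is globally $\theta$-H\"older.

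For $q\in M$, let $P_q:\R^N\to E^c(q)$ be $D\pi(q)$ followed by the projection of $T_qM$ onto $E^c(q)$ along $E^s(q)\oplus E^u(q)$. Since $DF(q)=Df(q)D\pi(q)$ and the splitting is invariant,
\begin{equation}\label{eq:comm}
P_{f(q)}\,DF(q)=Df(q)\,P_q .
\end{equation}

Put $\tau=(\kappa/\lambda_u)\circ f^{-1}$, $a=(\kappa/\lambda_c^-)\circ f^{-1}$ and $b=(\kappa\lambda_c^+)\circ f^{-1}$. If $\kappa>1$ is close enough to $1$, partial hyperbolicity and bunching give $\mu<1$ with
\begin{equation}\label{eq:bunch}
\tau\le\mu,\qquad b\tau\le\mu,\qquad ab\tau^\theta\le\mu .
\end{equation}
We use the standard fact that partial hyperbolicity is $C^1$ open, and that the splitting depends continuously on the point and on the map in the $C^1$ topology \cite{HPS77}. It provides $\delta\in(0,1]$ and a $C^1$ neighborhood of $f$ such that, for every $g$ in this neighborhood and whenever $d(z,q)\le2\delta$,
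\begin{equation}\label{eq:rates}
\|Dg^{-1}(z)|_{E^u_g}\|\le\tau(q),\qquad
\|Dg^{-1}(z)|_{E^c_g}\|\le a(q),\qquad
\|Dg(g^{-1}z)|_{E^c_g}\|\le b(q).
\end{equation}
We take the neighborhood small enough that the projections onto the three bundles are uniformly bounded. Let $\cU$ be its intersection with an arbitrary $C^{1+\theta}$ bounded set containing $f$. From now on the functions $\tau,a,b$ are fixed, $f$ stands for any element of $\cU$, and $C$ denotes constants which are uniform over $\cU$.

We write $z_n=f^{-n}(z)$ for every $z\in M$. Given $q$, we let $\tau_n,a_n,b_n$ be the products of $\tau,a,b$ over the points $q_0,\dots,q_{n-1}$. Thus $a_nb_n\tau_n^\theta\le\mu^n$, and if $d^u(p,q)<\delta$ then
\begin{equation}\label{eq:iter}
d^u(p_n,q_n)\le\tau_n\,d^u(p,q),\qquad
\|Df^{-n}(p)|_{E^c}\|\le a_n,\qquad
\|Df^n(q_n)|_{E^c}\|\le b_n .
\end{equation}

\subsection{An estimate for rectangles}

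We begin with an elementary fact about second differences.

\begin{lemma}\label{le:four}
Suppose that $DF$ is $\theta$-H\"older on $\R^N$ with constant $L$. If $|q-p|,|y-x|\le u$ and $|x-p|,|y-q|\le v$, then
$$
\big|F(y)-F(q)-F(x)+F(p)-DF(q)(y-q-x+p)\big|\le4L\,u^\theta v .
$$
\end{lemma}

\begin{proof}
The left side is $|G(y)-G(q)-G(x)+G(p)|$, where $G(z)=F(z)-DF(q)z$. The four points lie in the closed ball of radius $u+v$ about $q$, on which $G$ is Lipschitz with constant $L(u+v)^\theta$. Pairing the four terms in the two possible ways, we get the bound
$$
2L(u+v)^\theta\min(u,v)\le4L\,u^\theta v^\theta\min(u,v)^{1-\theta}\le4L\,u^\theta v.\qedhere
$$
\end{proof}

Let $d^c(p,x)$ be the infimum of the lengths of the $C^1$ paths from $p$ to $x$ tangent to $E^c$. A \emph{rectangle} is a quadruple $R=(p,q,x,y)$ of points of $M$ for which
$$
u(R)=\max\{d^u(p,q),d^u(x,y)\}\quad\text{and}\quad v(R)=\max\{d^c(p,x),d^c(q,y)\}
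$$
are finite. Its preimages $R_n=(p_n,q_n,x_n,y_n)$ are again rectangles. If $u(R),v(R)<\delta$, then nearly minimizing paths for all four sides stay within $2\delta$ of $q$, so \eqref{eq:rates} gives
\begin{equation}\label{eq:sides}
u(R_1)\le\tau(q)\,u(R),\qquad v(R_1)\le a(q)\,v(R).
\end{equation}
The \emph{defect} of $R$ is the vector
$$
\Delta(R)=P_q(y-q-x+p)\in E^c(q).
$$

\begin{lemma}\label{le:rect}
There is $K>0$ such that $\|\Delta(R)\|\le K\,u(R)^\theta v(R)$ for every rectangle with $u(R)<\delta$.
\end{lemma}

\begin{proof}
Write $u=u(R)$ and $v=v(R)$. There is a constant $C_0$ such that
\begin{align}
\|\Delta(R)\|&\le C_0u&&\text{for every rectangle,}\label{eq:triv}\\
\|\Delta(R)-Df(q_1)\Delta(R_1)\|&\le C_0u^\theta v&&\text{if }u,v<\delta.\label{eq:step}
\end{align}
The first bound holds because $\Delta(R)=P_q(y-x)-P_q(q-p)$. For the second, note that by \eqref{eq:sides} the Euclidean side lengths of $R_1$ are at most $Cu$ and $Cv$. Apply Lemma \ref{le:four} to the corners of $R_1$, project by $P_q$, and use \eqref{eq:comm}.

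Set $K=C_0\max\{\delta^{-1},(1-\mu)^{-1}\}$. We show by induction on $n$ that all rectangles with $u<\delta$ satisfy
\begin{equation}\label{eq:ind}
\|\Delta(R)\|\le Ku^\theta v+C_0\mu^nu .
\end{equation}
For $n=0$ this follows from \eqref{eq:triv}. Assume it for $n$. If $v\ge\delta$, then \eqref{eq:triv} already gives $\|\Delta(R)\|\le C_0u^\theta\le Ku^\theta v$. If $v<\delta$, then $u(R_1)<\delta$ by \eqref{eq:sides}, so \eqref{eq:ind} applies to $R_1$. Using \eqref{eq:step}, \eqref{eq:sides} and \eqref{eq:bunch}, with $\tau,a,b$ evaluated at $q$, we obtain
$$
\|\Delta(R)\|\le b\big(K(\tau u)^\theta av+C_0\mu^n\tau u\big)+C_0u^\theta v
\le(\mu K+C_0)u^\theta v+C_0\mu^{n+1}u .
$$
As $\mu K+C_0\le K$, the induction is complete. Now let $n\to\infty$.
\end{proof}

\section{Proofs}

\subsection{The candidate for the derivative: construction of $H_{p,q}$}\label{ss:conv}

For $p,q\in M$ and $n\ge0$ define
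$$
H^n_{p,q}=Df^n(q_n)\,P_{q_n}\,Df^{-n}(p):\ E^c(p)\to E^c(q).
$$
We have $Df(q_{n+1})P_{q_{n+1}}=P_{q_n}DF(q_{n+1})$ by \eqref{eq:comm}, and $Df^{-n}(p)=DF(p_{n+1})Df^{-n-1}(p)$. Hence
\begin{equation}\label{eq:tele}
H^{n+1}_{p,q}-H^n_{p,q}=Df^n(q_n)\,P_{q_n}\big[DF(q_{n+1})-DF(p_{n+1})\big]Df^{-n-1}(p).
\end{equation}
If $d^u(p,q)<\delta$, then \eqref{eq:iter} bounds the norm of this map by $Cb_n\tau_n^\theta a_n\le C\mu^n$.

If we only know that $d^u(p,q)\le\rho$, choose $m$ with $\mu^m\rho<\delta$. Then $d^u(p_m,q_m)<\delta$, and
$$
H^{n+m}_{p,q}=Df^m(q_m)\,H^n_{p_m,q_m}\,Df^{-m}(p).
$$
Consequently the limit $H_{p,q}=\lim_nH^n_{p,q}$ exists for all $q\in\cW^u(p)$, and the convergence is uniform on each set
$$
X_\rho=\{(p,q,f):\ f\in\cU,\ d^u_f(p,q)\le\rho\}.
$$
Moreover, for all $m\ge0$,
\begin{equation}\label{eq:equiv}
H_{p,q}=Df^m(q_m)\,H_{p_m,q_m}\,Df^{-m}(p).
\end{equation}

\subsection{$h^u_{p,q}$ is differentiable}\label{ss:diff}

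Let $h$ be a map from an open subset of a center leaf into a center leaf which satisfies \eqref{eq:hol}. Let $p$ be any point of its domain and put $q=h(p)$. We prove that $h$ is differentiable at $p$, with $Dh(p)=H_{p,q}$. By \eqref{eq:hol} and \eqref{eq:equiv}, after shrinking the domain and replacing $h$ by $f^{-m}\circ h\circ f^m$, we may assume that $d^u(x,h(x))<\delta$ for all $x$.

For $x\ne p$ near $p$ in $\cW^c(p)$, set
$$
y=h(x),\qquad R=(p,q,x,y),\qquad v=v(R),\qquad\xi=P_p(x-p),\qquad\eta=P_q(y-q).
$$
The center leaves are $C^1$ and tangent to $E^c$. Hence $\xi$ and $\eta$ are $C^1$ coordinates on them near $p$ and $q$, whose derivatives at these points are the identity. By the continuity of $h$, as $x\to p$ we have $v\to0$, and $v$ is comparable to $\|\xi\|+\|\eta\|$.

Fix $n$. When $x$ is close enough to $p$, we can apply \eqref{eq:sides} $n$ times, and get $u(R_n)<\tau_n\delta$ and $v(R_n)\le a_nv$. Lemma \ref{le:rect} then gives
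\begin{equation}\label{eq:push}
\|Df^n(q_n)\Delta(R_n)\|\le Kb_n\tau_n^\theta a_nv\le K\mu^nv .
\end{equation}
On the other hand $f^{-n}$ is differentiable, so as $x\to p$,
$$
x_n-p_n=Df^{-n}(p)\xi+o(v),\qquad y_n-q_n=Df^{-n}(q)\eta+o(v).
$$
Since $P_{q_n}$ fixes the vector $Df^{-n}(q)\eta\in E^c(q_n)$, it follows that
$$
Df^n(q_n)\Delta(R_n)=\eta-H^n_{p,q}\xi+o(v).
$$
Comparing with \eqref{eq:push}, we get
$$
\limsup_{x\to p}\frac{\|\eta-H_{p,q}\xi\|}{v}\le K\mu^n+C\|H_{p,q}-H^n_{p,q}\|.
$$
The left side does not depend on $n$, so it is zero. Thus $\eta=H_{p,q}\xi+o(\|\xi\|+\|\eta\|)$. This forces $\|\eta\|=O(\|\xi\|)$, and therefore $\eta=H_{p,q}\xi+o(\|\xi\|)$, as required.

\subsection{$Dh^u_{p,q}$ is continuous in $p,q,f$}\label{ss:cont}

Regard $H^n_{p,q}P_p$ as a linear map of $\R^N$. For fixed $n$ it is continuous in $(p,q,f)\in M\times M\times\cU$, with the $C^1$ topology on $\cU$, because it is a finite composition of derivatives and projections. The uniform limit $H_{p,q}P_p$ is therefore continuous on every $X_\rho$.

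By Section \ref{ss:diff}, the holonomy $h=h^u_{p,q,f}$ satisfies
$$
Dh(x)=H_{x,h(x)}
$$
at every point of its domain. Together with \eqref{eq:hol}, this shows that $h$ is $C^1$. A sequence $(p_k,q_k,f_k)$ as in Remark \ref{rk:cont} eventually lies, along with its limit, in one set $X_\rho$, for a suitable choice of $\cU$. So the derivatives converge, and Theorem \ref{th:t1} is proved.\qed

\subsection{Proof of Corollary \ref{cor}}\label{ss:fake}

We recall the construction in \cite[Proposition 3.1 and its proof]{BW10}. For small $r>0$ one defines $\hat f:T_zM\to T_{f(z)}M$ by interpolating between $\exp_{f(z)}^{-1}\circ f\circ\exp_z$ on the ball of radius $r$ and $Df(z)$ outside the ball of radius $2r$. These maps are uniformly $C^{1+\theta}$ for fixed $r$, and their $C^1$ distance to $Df(z)$ tends uniformly to zero with $r$. On the disjoint union of the spaces $T_zM$, the map $\hat f$ is partially hyperbolic and dynamically coherent. Its splitting is uniformly continuous and, on $T_zM$, uniformly close to the splitting of $f$ at $z$. The fake foliations near $z$ are the images of its invariant foliations under $\exp_z$.

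We apply the preceding proof to $\hat f$. Each rectangle lies in a single Euclidean space $T_zM$, so we take $F=\hat f$ and $\pi=Id$. Compactness was used only to obtain \eqref{eq:bunch}, \eqref{eq:rates} and uniform bounds on the derivatives and projections. All of these hold for small $r$, with $\delta=1$ and with $\tau,a,b$ equal on $T_zM$ to their values at $z$. So each holonomy $h$ of $\hat f$ is $C^1$, with $Dh(x)=H_{x,h(x)}$. On $\{d^u\le1\}$ the map $H$ is a uniform limit of bounded, uniformly continuous maps. Hence the derivatives of the local holonomies are uniformly bounded and equicontinuous. These properties are preserved by the charts $\exp_z$.\qed

\subsection{Proof of Theorem \ref{th:t2}}\label{ss:t2}

The construction of $H$ and the proof of its continuity did not use dynamical coherence. Clearly $H_{p,p}=Id$, property (2) of Definition \ref{def:inv} is \eqref{eq:equiv}, and the identification with $Dh^u$ was proved in Section \ref{ss:diff}. It remains to show that $H_{q,r}H_{p,q}=H_{p,r}$. This also implies that the maps $H_{p,q}$ are invertible, so that they can be projectivized.

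The identity concerns a single diffeomorphism, so we may choose the constants of Section \ref{ss:const} for that diffeomorphism, and require in addition that $\kappa\lambda_s\le\mu\lambda_c^-$. Define $P^s_q$ and $P^u_q$ in the same way as $P^c_q=P_q$. They also satisfy \eqref{eq:comm}, and $P^s_q+P^c_q+P^u_q=D\pi(q)$. We claim that if $d^u(p,q)<\delta$, then
\begin{equation}\label{eq:off}
\|P^j_q|_{E^i(p)}\|\le C\,d^u(p,q)^\theta\qquad\text{for }(i,j)=(c,s)\text{ and }(i,j)=(u,c).
\end{equation}
Indeed, in both cases $\|Df^n(q_n)|_{E^j}\|\cdot\|Df^{-n}(p)|_{E^i}\|\le\mu^n$. So the maps
$$
B^n=Df^n(q_n)\,P^j_{q_n}\,Df^{-n}(p)|_{E^i(p)}
$$
tend to zero. The identity \eqref{eq:tele}, with $P^j$ in place of $P$, gives $\|B^{n+1}-B^n\|\le C\mu^nd^u(p,q)^\theta$. Summing over $n$ bounds $B^0$, which is \eqref{eq:off}.

Now let $p,q,r$ have mutual unstable distances at most $t<\delta$, and let $w\in E^c(p)$ be a unit vector. Then
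$$
w-P_qw=\big(D\pi(p)-D\pi(q)\big)w+P^s_qw+P^u_qw .
$$
The first two terms on the right are $O(t^\theta)$, by the smoothness of $\pi$ and by \eqref{eq:off}. The third is a bounded vector in $E^u(q)$, so by \eqref{eq:off} its image under $P_r$ is $O(t^\theta)$. Hence
\begin{equation}\label{eq:three}
\|(P_r-P_rP_q)|_{E^c(p)}\|\le Ct^\theta .
\end{equation}

By \eqref{eq:equiv} it is enough to prove the identity when the mutual unstable distances of $p,q,r$ are less than $\delta/2$. Form the products $\tau_n,a_n,b_n$ along the orbit of $r$. The mutual unstable distances of $p_n,q_n,r_n$ are less than $\tau_n\delta$, so \eqref{eq:three} and \eqref{eq:iter} give
$$
\|H^n_{p,r}-H^n_{q,r}H^n_{p,q}\|
=\big\|Df^n(r_n)\,(P_{r_n}-P_{r_n}P_{q_n})\,Df^{-n}(p)|_{E^c(p)}\big\|
\le Cb_n\tau_n^\theta a_n\le C\mu^n .
$$
Letting $n\to\infty$ completes the proof.\qed

\end{document}
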